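# Embedded cylindrical λ-hypersurfaces for large λ, and a gap in the range of λ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Lai and Wei found complete embedded non-convex λ-hypersurfaces diffeomorphic to $\mathbb R\times\mathbb S^{n-1}$ for small $\lambda>0$. We show that such hypersurfaces exist for every $n\ge2$ and every $\lambda>0$ outside one bounded interval that does not depend on $n$. For large $\lambda$ their number grows at least quadratically. We also show that, among rotational entire graphs, existence for all $\lambda>0$ is false: if $n\ge12$, the round cylinder is the only such graph for $\lambda$ in an interval starting at $1$.

## 1. Introduction

Let $X$, $\nu$ and $H$ be the position vector, a unit normal and the mean curvature of $\Sigma^n\subset\mathbb R^{n+1}$. Given a constant $\lambda$, one calls $\Sigma$ a *λ-hypersurface* when
$$H+\langle X,\nu\rangle=\lambda. \tag{1.1}$$
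These are the hypersurfaces of constant weighted mean curvature in Gaussian space [CW, MR]. For $\lambda=0$ they are the self-shrinkers. We always use the inward normal, so the round cylinder solving (1.1) has radius $\frac12\big(-\lambda+\sqrt{\lambda^2+4(n-1)}\big)$.

By an *entire graph* we mean a hypersurface $\{(x,\mathbf y)\in\mathbb R\times\mathbb R^n:|\mathbf y|=u(x)\}$ with $u:\mathbb R\to(0,\infty)$ and with $\nu$ pointing towards the axis. A strict local minimum of $u$ is a *neck*, and a strict local maximum is a *bulge*.

For $\lambda=0$, Kleene and Møller [KM] proved that the round cylinder is the only entire graph. Brendle [B] proved that it is the only properly embedded self-shrinking annulus in $\mathbb R^3$. In contrast, Cheng, Lai and Wei [CLW1] constructed a non-round entire graph, with $u$ convex, for $0<\lambda<c_1(n)$, where $c_1(n)$ is not explicit.

In [CLW2] the same authors constructed non-convex embedded λ-spheres in $\mathbb R^{n+1}$ for $\lambda\ge4\sqrt{(n-1)/5}$. Taking products with a line gives non-convex cylinders for $n\ge3$ and $\lambda\ge4\sqrt{(n-2)/5}$. We know of no other range of $\lambda>0$ in the literature, and of no example in $\mathbb R^3$ with $\lambda$ large.

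**Theorem 1.1.** *There is an absolute constant $\Lambda$ with the following property. Let $n\ge2$. In each case below there is a complete, properly embedded, non-convex λ-hypersurface in $\mathbb R^{n+1}$ which is diffeomorphic to $\mathbb R\times\mathbb S^{n-1}$ and not isometric to a round cylinder.*

1. *$0<\lambda\le\frac14$. There are at least two, both entire graphs with $u$ convex.*
2. *$\lambda\ge\Lambda$. There are at least $\lambda^2/2000$, with pairwise different numbers of necks. For $n\le4$ they are entire graphs. For $n\ge5$ they are products of a line with $O(n-2)\times O(2)$-invariant spheres.*
3. *$\sqrt{n/2}<\lambda<2\sqrt{(n-1)/3}$. There is one which is an entire graph.*
4. *$n\ge3$ and $\lambda>\sqrt{n/2}$.*

It is natural to expect non-round entire graphs for every $\lambda>0$. This is false.

**Theorem 1.2.** *An entire graph satisfying (1.1) is the round cylinder in each of the following cases.*

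1. *$\lambda\le0$.*
2. *$\lambda\ge1$ and $u$ has no bulge; in particular, $\lambda\ge1$ and $u$ is convex.*
3. *$n\ge12$ and $1\le\lambda\le\Lambda_n$. Here $\Lambda_n>1$ depends only on $n$, and $\Lambda_n\ge\frac12\sqrt{\log n}$ for large $n$.*

**Remark 1.1.** The best constant $c_1(n)$ for the family of [CLW1] therefore lies in $[\frac14,1]$ in every dimension. For $n\ge12$, the set of $\lambda$ admitting a non-round entire graph is not an interval. Proposition 3.4 also proves the two predictions on the types of profile curves which are made from numerical evidence in the last remark of [CLW1].

**Remark 1.2.** We do not compute $\Lambda$. Theorem 1.2 concerns entire graphs only. We do not decide whether other embedded cylinders fill the gap, nor whether there is a gap for $n\le11$.

We use the shooting method of [A, DK, CLW1]. The three types in Lemma 3.1, and the case $x_*=0$ of Lemma 4.1, come from [CLW1]. The curvature ratio $Q$ below is a one-dimensional form of Huisken's quotient $|A|^2/H^2$ [H]. For $\lambda=0$, its differential equations and the convexity of $|X|^2$ as a function of $x$ appear in work of Perdomo and Wei [PW].

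## 2. Preliminaries

Fix integers $l\ge0$ and $m\ge1$. A curve $(x(s),r(s))$ generates a hypersurface in $\mathbb R^{l+1}\times\mathbb R^{m+1}$ through $x=|\mathbf x|$, $r=|\mathbf y|$. When $l=0$ we allow $x\in\mathbb R$. Let $s$ be arc length, let $\theta$ be the tangent angle, and write $c=\cos\theta$, $S=\sin\theta$. With the normal $(S,-c)$, equation (1.1) becomes
$$\dot x=c,\quad \dot r=S,\quad \kappa:=\dot\theta=g(r)c+p(x)S-\lambda,\qquad g=\frac mr-r,\quad p=x-\frac lx. \tag{2.1}$$
(The normal in [CLW1, (2.5)] is the opposite one.) For a graph $r=u(x)$, with primes denoting $x$-derivatives,
$$\theta'=\frac{u''}{1+u'^2}=pu'+g(u)-\lambda\sqrt{1+u'^2}. \tag{2.2}$$

Define $R,\rho>0$ and $k$ by
$$g(R)=\lambda,\qquad \rho^2+\lambda\rho=l+m+1,\qquad k=1+m/R^2 .$$
Let $u_\delta$ be the maximal solution with $u(0)=\delta$ and $u'(0)=0$. For $l\ge1$ this is the standard singular initial value problem for radial solutions. In all cases $u_\delta$ depends continuously on $\delta$, in $C^2$ on compact intervals. The solution $u_R$ is the cylinder and $u_\rho$ is the round sphere.

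At a critical point of a non-constant solution, $u''=g(u)-\lambda\ne0$. So necks lie below $R$ and bulges lie above $R$. At a neck the hypersurface has principal curvatures of both signs. It is then neither convex nor isometric to a round cylinder, and the same holds for its product with a line.

Put $w=r^me^{-r^2/2}$ and $W=\int_0^rw$. The weighted analogue of Delaunay's first integral is
$$E=wc-\lambda W,\qquad \dot E=-p\,wS^2 . \tag{2.3}$$
We have $E\le E_0(r):=w-\lambda W$. The function $E_0$ increases on $(0,R)$ and decreases on $(R,\infty)$. If $\lambda>0$, then $E_0(0)=0>E_0(\infty)$, and hence
$$E>0\text{ at every neck;}\qquad\text{where }E>0,\ r\text{ is bounded and }c>\lambda W/w. \tag{2.4}$$

Suppose that $E\le E_0(R)-\eta$ along a piece of a solution, with $\eta>0$. Since $E=E_0(r)-w(1-c)$, there is $\tau>0$ such that $|\theta|\ge\tau$ in the strip $|r-R|\le\tau$. The curve therefore crosses this strip monotonically, and does so between any two consecutive critical points. We call such a crossing a *passage*. By (2.3),
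$$\text{a passage changes }E\text{ by at least }\tau'\min|p|,\qquad\tau'=\tau'(\eta,m,\lambda)>0. \tag{2.5}$$

**Lemma 2.1.** *A non-constant solution of (2.2) on $[x_0,\infty)$ is unbounded.*

*Proof.* Suppose that $u$ is bounded. Then $E$ is bounded and eventually strictly decreasing. By (2.5) there are finitely many passages, so eventually $|u-R|>\tau$. Thus $u$ is eventually monotone, $u'$ is integrable, and $g(u)-\lambda$ has a fixed sign and stays away from $0$. By (2.2),
$$\frac{g(u)-\lambda}{p}=\frac{\theta'}p-u'+\lambda\,\frac{\sqrt{1+u'^2}-1}{p}.$$
The integral of the left side diverges at infinity. That of the right side is bounded, as one sees by integrating the first term by parts. ∎

**Lemma 2.2.** *Let $\lambda>0$, and let the maximal interval of $u$ end at $x_*\in(0,\infty)$. Then $u$ is monotone near $x_*$. If its limit is positive and finite, the curve has a vertical tangent there. If its limit is $0$, then $E\to0$, $c=O(r)$, $p(x_*)\ge-\lambda$, and the hypersurface extends smoothly across $r=0$.*

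In the last case we say that $u$ *closes at* $x_*$.

*Proof.* The function $E$ is monotone near $x_*$. If critical points accumulated at $x_*$, then $E>0$ near $x_*$. By (2.4), $u'$ would be bounded wherever $u\ge R/2$. As bulges accumulate at $x_*$, the solution would extend past $x_*$. So $u$ is monotone near $x_*$, and the second assertion follows by continuing (2.1).

If $u\to0$, then $E\to0$, and (2.3) gives
$$wc=\int_0^r(\lambda+p|S|)\,w\,dr .$$
Hence $c=O(r)$ and $|S|\to1$, and $c>0$ forces $p(x_*)\ge-\lambda$. By (2.1), $\kappa$ is bounded. So the hypersurface extends as a $C^{1,1}$ graph over the $\mathbf y$-variables, and it is smooth by elliptic regularity. ∎

If $u_\delta$ closes, its profile is a simple arc meeting both axes orthogonally. It then generates an embedded $\mathbb S^{l+m+1}$.

## 3. A classification of the arcs of a profile curve

In this section $l=0$. On a graph put
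$$J=xc+rS,\qquad Q=\frac{r\kappa}c,\qquad H=\lambda+rc-xS=\frac{mc}r-\kappa=\frac{(m-Q)c}r .$$
Differentiating (2.1) gives
$$\dot H=-\kappa J,\qquad \dot\kappa=\kappa(xc-gS)-\frac{mSc}{r^2},\qquad \dot Q=QJ-\frac Sr(1+Q)(m-Q). \tag{3.1}$$
Using $Jc=x+S(H-\lambda)$ and $r-cH=SJ-\lambda c$, we obtain
$$Z:=c\dot Q=Q(x-\lambda S)-SH,\qquad \dot Z=\frac{x-\lambda S}c\,Z+2S\kappa J-\lambda(1+Q)\kappa c. \tag{3.2}$$
Where $Q>-1$, put $\xi=J/(1+Q)$ and $D=x-c\xi$. Then
$$Z=(1+Q)(D-\lambda S),\qquad \dot D=\xi(D-\lambda S+2S\kappa),\qquad (Q+S^2)\xi=rS+cD. \tag{3.3}$$
Finally, $S'=\kappa$, so the equation for $\kappa$ in (3.1) shows that $z=S/x$ satisfies
$$\big(x^2e^{-x^2/2}z'\big)'=-\Big(\frac m{r^2}-1\Big)(1+Q)\,x^2e^{-x^2/2}z. \tag{3.4}$$

A *rising arc* starts at a point with $x\ge0$, $0\le\theta<\pi/2$ and $\kappa>0$, and is followed forwards while $0<\theta<\pi/2$.

**Lemma 3.1.** *If $\kappa\le0$ at a point with $0<\theta<\pi/2$, then $\kappa<0$ afterwards until a bulge is reached. Consequently, every rising arc has exactly one of the following types.*

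- *Type 1: $\kappa>0$ up to and including a vertical tangent.*
- *Type 2: $\kappa$ changes sign, and the arc ends at a bulge.*
- *Type 3: $\kappa>0$ for all time. In this case $x\to\infty$ and $r\to\infty$.*

*The arc has type 1 if $H\le0$ at one of its points. It also has type 1 if $Q$ is nondecreasing from some point with $\kappa>0$ onwards.*

*Proof.* By (3.1), $\dot\kappa<0$ at any zero of $\kappa$ with $0<\theta<\pi/2$. So $\kappa$ stays negative while $\theta>0$. If $\theta$ never reached $0$, then $xc-gS\to\infty$, so $\kappa$ would eventually be negative and decreasing. This is absurd. At a vertical tangent $\kappa\ne0$, since otherwise the curve is the line $x=\lambda$. This gives the three types.

If $H\le0$ at a point, then $\kappa>-H$ and $H$ decreases from there on. So the arc has type 1.

On an arc of type 3 we therefore have $H>0$ and $0<Q<m$, and clearly $r\to\infty$. Once $g<0$, the increasing function $xS-\lambda=\kappa-gc$ is positive. So $H>0$ gives $rc\ge\varepsilon>0$. Thus $dx/dr\ge\varepsilon/r$ and $x\to\infty$.

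If $Q$ stayed above a positive constant on such an arc, (3.1) would give $\dot Q\to\infty$, contradicting $Q<m$. On an arc of type 2, $Q$ vanishes. This proves the last assertion. ∎

**Lemma 3.2.** *Let $\lambda>0$, and consider the descending arc after a bulge at $x_1\ge0$.*

1. *If it ends at a neck, then $Q>-1$ along it.*
2. *If $x_1=0$ and $R<u(0)<\rho$, then it ends at a neck.*

*Proof.* Since $r\kappa J=Z+(1+Q)SH$, equation (3.2) is the linear system
$$\frac{d}{ds}(1+Q)=\frac Zc,\qquad \dot Z=\Big(\frac{x-\lambda S}c+\frac{2S}r\Big)Z+\Big(\frac{2S^2H}r-\lambda\kappa c\Big)(1+Q).$$
While $\kappa<0$, its off-diagonal coefficients are positive. So the quadrants $\{1+Q\ge0,\ Z\ge0\}$ and $\{1+Q\le0,\ Z\le0\}$ are forward invariant.

(1) At the bulge, $Z=Qx_1\le0$. Hence $Z\le0$ at the first point where $Q\le-1$, if there is one. Then $Q\le-1$ persists, and no neck occurs.

(2) Initially $Z=0$ and $Q=-q$ with $0<q<1$. So $Q\ge-q$ while $\kappa<0$. By (3.1), once $\kappa$ vanishes it stays positive on the descending arc. Thus $Q\ge-q$ throughout.

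Since $d\log c/d\log r=-Q$, we get $c\ge(r/u(0))^q$. This excludes both a vertical tangent and closing. By Lemma 2.1 the arc cannot descend forever. ∎

**Lemma 3.3.** *Let $\lambda>0$. Suppose that at a point of a rising arc we have $H>0$, $x\ge\lambda+H/m$ and $U:=Q(x-\lambda)-SH>0$. Then the arc has type 1.*

*Proof.* By Lemma 3.1 we may assume that $H>0$ throughout. While $U\ge0$ we have $\kappa>0$, so $H$ decreases and $x-\lambda\ge H/m$ persists. Note that
$$Z=U+\lambda Q(1-S),\qquad \dot U=(x-\lambda)Z/c+\kappa(2SJ-\lambda c).$$
At a first zero of $U$, the inequality $J>\lambda c$ gives
$$\dot U>\frac{\lambda Q}c\Big[(1-S)(x-\lambda)-(1-2S)\frac{c^3}r\Big].$$
At this point
$$\frac{mc}r=H+\frac{SH}{x-\lambda}\cdot\frac cr,\qquad\text{so}\qquad(1-S)\frac cr\le x-\lambda .$$
The bracket is therefore nonnegative. This is clear for $S\ge\frac12$, and for $S<\frac12$ it follows from $(1-2S)(1+S)\le1-S$. So $\dot U>0$, a contradiction.

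Hence $U>0$ and $Z>0$ from the given point on, and Lemma 3.1 applies. ∎

The next two propositions compare $D$ with a function $\Gamma(S)$. Put $F=\lambda S-\Gamma$ and $V=D-\Gamma$. Where $\kappa>0$ on a rising arc, (3.3) gives
$$Z=(1+Q)(V-F),\qquad \dot V=AV+\frac{B}{Q+S^2}, \tag{3.5}$$
where $A$ is continuous and
$$B=r\big(2S^2\kappa-SF-\Gamma_S\kappa^2\big)+c\big(\kappa S(2\Gamma-S\Gamma_S)-\Gamma F\big). \tag{3.6}$$

**Proposition 3.4.**

1. *If $\lambda\le0$, a rising arc which starts at a neck has type 1.*
2. *If $\lambda\ge1$, a rising arc which starts on the line $x=0$ has type 2.*

*Proof.* (1) Initially $D=xQ/(1+Q)\ge0$. While $\kappa>0$, (3.3) gives $\dot D\ge\xi D$. Hence $D\ge0$ and $Z\ge0$, and Lemma 3.1 applies.

(2) Take $\Gamma=S(1-c)$. Then $F\ge Sc$ and $\Gamma_S=1-c+S^2/c$. It follows that $F\Gamma_S\ge S^3$ and $S\Gamma_S\ge2\Gamma$. By the arithmetic–geometric mean inequality, $B\le0$.

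At $x=0$ we have $D=-c\xi\le0$. So $V\le0$ while $\kappa>0$, and
$$QJc-(1+Q)SH=Z\le-(1+Q)Sc .$$
Thus $H\ge c$. This excludes type 1, because $H=-\kappa<0$ at the vertical tangent. It also gives $r=(m-Q)c/H<m$, which excludes type 3. ∎

**Proposition 3.5.** *Let $0<\lambda\le\frac14$ and $g(\delta)=1+\lambda$. Then the first arc of $u_\delta$ has type 1.*

*Proof.* Initially $\kappa=1$ and $Q=\delta>\frac12$. Suppose that the arc is not of type 1, and work on the part where $\kappa>0$.

*Step 1: $\kappa\le1$.* The right side of (3.4) starts negative and changes sign at most once. If $z'$ returned to $0$, it would stay nonnegative. Then $\kappa=z+xz'$ would stay above a positive constant, giving type 1. So $z'\le0$ and $\kappa\le z\le z(0)=1$.

*Step 2: the sign of $B$.* Take $\Gamma=S^3/2$ and put $f=\lambda-S^2/2\le\frac14(2c^2-1)$. Then $F=Sf$ and
$$B=S^2\Big[r\big(2\kappa-\tfrac32\kappa^2-f\big)-\tfrac12cS^2(\kappa+f)\Big].$$
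If $f\le0$, then $B\ge0$, because $r>\frac12$, $\kappa\le1$ and $cS^2<\frac12$.

If $f>0$, then $S^2<\frac12$, and $B\ge0$ follows from $\kappa(2-\frac32\kappa-S^2)\ge(1+S^2)f$. The right side is at most $\frac38(2c^2-1)$. The left side is concave in $\kappa$. It equals $\frac12(2c^2-1)$ at $\kappa=1$, and it is at least $\frac23c^4\ge\frac23(2c^2-1)$ at $\kappa=\frac23c^4$. Hence $B\ge0$ whenever $\kappa\ge\frac23c^4$.

*Step 3: continuation.* Consider an initial interval on which $\theta\le\pi/4$ and $Q\ge\frac23\delta>\frac13$. Since $d\log r/d\theta=\tan\theta/Q$, we have $r\le\delta c^{-3}$ and $\kappa=Qc/r\ge\frac23c^4$ there. As $V(0)=0$, Step 2 gives $V\ge0$. By (3.5),
$$\frac{dQ}{d\theta}=\frac{r(1+Q)}{Qc^2}(V-Sf)\ge-\delta\,Sc^{-5}(2c^2-1).$$
Therefore
$$Q\ge\delta-\delta\int_{1/\sqrt2}^1(2c^{-3}-c^{-5})\,dc=\tfrac34\delta .$$
By continuity, the arc reaches $\theta=\pi/4$ with $V\ge0$ and $Q>0$. From then on $f\le0$, so $B\ge0$, $V\ge0$ and $Z\ge0$. By Lemma 3.1 the arc has type 1, a contradiction. ∎

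## 4. Behavior of $u_\delta$ as $\delta$ varies

In this section $\lambda>0$. For $\delta\neq R$, let $M(\delta)$ and $N(\delta)$ be the numbers of bulges and of necks of $u_\delta$ in $x>0$. They are finite by (2.4) and Lemmas 2.1 and 2.2. Critical points are nondegenerate, so the sets $\{M\ge j\}$ and $\{N\ge j\}$ are open.

Suppose that $u_{\delta_*}$ closes at $x_*>\sqrt l$. Nearby solutions have $E$ arbitrarily small near $x_*$, while $p$ has a positive lower bound from there on. By (2.4) and (2.5),
$$N(\delta)\le N(\delta_*)+1\quad\text{for }\delta\text{ near }\delta_*. \tag{4.1}$$

When $l=0$, (2.2) gives $\theta'\ge g(\varepsilon)-\lambda-(x+\lambda)|u'|$ wherever $x\ge0$ and $u\le\varepsilon$. Integrating, and keeping $x$ in a bounded range, we find:
$$\text{a monotone piece of a graph in }\{r\le\varepsilon\}\text{ has }x\text{-length }O(\varepsilon). \tag{4.2}$$

**Lemma 4.1.** *Let $l=0$. Suppose that a sequence of solutions has necks $(x_i,r_i)\to(x_*,0)$ with $x_i\ge0$. For large $i$, the arc after the neck has type 1 if $x_*>\lambda$, and type 2 if $x_*<\lambda$.*

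*Proof.* Fix a small $\varepsilon$. For large $i$, we have $x=x_*+O(\varepsilon)$ while $r\le\varepsilon$, by (4.2). Since $E$ decreases, $wc\le E_0(r_i)+\lambda W$. So the arc either becomes vertical in $\{r\le\varepsilon\}$, or reaches $r=\varepsilon$ with $c\le2\lambda\varepsilon$.

If $x_*>\lambda$, then $H<0$ at the latter point. In both cases the arc has type 1.

Let $x_*<\lambda$, and suppose that the arc is not of type 2. It is then convex, so $x\le x_*+O(\varepsilon)<\lambda$ while $r\le\sqrt m$. At the first point where $c=0$ or $r=\sqrt m$, we get $\kappa=xS-\lambda<0$. This is a contradiction. ∎

**Lemma 4.2.** *Let $l=0$, and let $\delta_*\ne R$ be a positive boundary point of $\{M\ge j\}$. Then $M(\delta_*)=j-1$, and $u_{\delta_*}$ is either entire or closes at some $x_*\le\lambda$.*

*Proof.* By openness, $M(\delta_*)\le j-1$. By Lemmas 2.1, 2.2 and 3.1, there are three cases.

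If $u_{\delta_*}$ ends with a vertical tangent, then $\kappa\ne0$ there. So $M$ is constant near $\delta_*$, which is impossible.

If it is entire, it ends with an arc of type 3, along which $E$ becomes negative. Nearby solutions have no further neck, and so at most one more bulge.

If it closes at $x_*$, nearby solutions have at most one more neck by (4.1), and so at most one more bulge. By (4.2), that neck tends to $(x_*,0)$ as $\delta\to\delta_*$. If $x_*>\lambda$, no bulge follows it by Lemma 4.1. Then $M$ would again be locally constant. ∎

**Lemma 4.3.** *Let $l\ge0$ and $0\le x_0\le\sqrt l$. Let $I\not\ni R$ be an interval such that each $u_\delta$, $\delta\in I$, exists on $[0,x_0]$ and has $E(x_0)>0$. If $\delta_*\in I$ is a boundary point of $\{N\ge j\}$, then $u_{\delta_*}$ closes and $N(\delta_*)=j-1$.*

*Proof.* The function $E$ increases up to $x=\sqrt l$ and strictly decreases afterwards. If it becomes negative after $x_0$, then $N$ is constant near $\delta_*$ by (2.4). Otherwise $u_{\delta_*}$ is bounded and has no vertical tangent. By Lemmas 2.1 and 2.2 it closes, necessarily at some $x_*>\sqrt l$. Now use (4.1) and openness. ∎

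We next count necks for large $\lambda$, uniformly in $l$. Let $m\le3$, and put
$$\mathcal E=\frac{E_0(R)-E}{w(R)},\qquad \Omega=\sqrt{k-p^2/4}.$$
For a solution in $x\ge0$, let $I_\eta=\{x:\mathcal E\le\eta^2\}$. By (2.3) this is an interval, possibly empty. Below, $C$ and the constants in $O(\cdot)$ are absolute, and $C_\eta$ depends only on $\eta$.

**Lemma 4.4.** *Let $m\le3$, let $\eta>0$ be small, and let $\lambda$ be large in terms of $\eta$. For every $l$ and every non-constant solution, the following hold.*

1. *At most $C_\eta\lambda$ necks lie outside $I_\eta$.*
2. *Let $[a,b]\subset I_\eta$, with $|p|\le1.9\sqrt k$ on $[a,b]$. Then $[a,b]$ contains $\frac1{2\pi}\int_a^b\Omega\,dx+O(\eta\lambda^2)$ necks, and*
$$\log\frac{\mathcal E(b)}{\mathcal E(a)}=\int_a^bp\,dx+O(\eta\lambda^2).$$

*Proof.* As $\lambda\to\infty$, we have $\lambda R\to m$ and $k/\lambda^2\to1/m$. As a function of $t=r/R$ and $\theta$, $\mathcal E$ converges smoothly on compact sets to
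$$\frac1{m+1}-t^m\cos\theta+\frac m{m+1}t^{m+1}.$$
This function has a nondegenerate minimum $0$ at $(1,0)$, and none of this involves $l$. Put $v=u-R$. Since $E_0$ is unimodal, $\mathcal E$ is comparable to $v'^2+kv^2$ on $I_\eta$.

(1) The necks in question lie in $\{E>0\}\setminus I_\eta$, which consists of at most two intervals. On these there is $\tau=\tau(\eta)>0$ such that $|v|\le\tau R$ implies $\tau\le|\theta|\le\pi/2-\tau$. Between consecutive necks there is a passage through this strip. It has $x$-length at least $1/(C_\eta\lambda)$, and $|\mathcal E'|\ge|p|/C_\eta$ along it.

Since $p'\ge1$, the set $\{|p|\le1\}$ has length at most $2$. So it meets at most $C_\eta\lambda$ passages. Every other passage changes $\mathcal E$ by at least $1/(C_\eta\lambda)$. The total variation of $\mathcal E$ on $\{E>0\}$ is at most $2$, and (1) follows.

(2) On $[a,b]$, equation (2.2) reads $v''=pv'-kv+O(\lambda\mathcal E)$. We use the Prüfer variable
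$$\zeta=v'-\tfrac p2v+i\Omega v .$$
Since $\Omega\ge0.3\sqrt k$, $|\zeta|^2$ is comparable to $\mathcal E$, and $|\Omega'|\le Cp'$. Hence
$$\frac{\zeta'}\zeta=\frac p2+i\Omega+O\Big(\eta\lambda+\frac{p'}\lambda\Big).$$
As $b-a\le p(b)-p(a)\le C\lambda$, the error integrates to $O(\eta\lambda^2)$.

The real part gives the formula for $\mathcal E$. The zeros of $v$ are the points where $\arg\zeta\in\pi\mathbb Z$, and $(\arg\zeta)'=\Omega>0$ at each of them. They interlace with the critical points of $u$. So the imaginary part gives the number of necks. ∎

## 5. Proof of the theorems

Let $l=0$. As $\delta\to R$, the quotient $(u_\delta-R)/(\delta-R)$ converges in $C^2_{\rm loc}$ to the solution of
$$v''-xv'+kv=0,\qquad v(0)=1,\quad v'(0)=0.$$
Its derivative is
$$v'=-kx\;{}_1F_1\big(1-\tfrac k2;\tfrac32;\tfrac{x^2}2\big). \tag{5.1}$$
For $\alpha<0<\beta$, the function ${}_1F_1(\alpha;\beta;\cdot)$ has exactly $\lceil-\alpha\rceil$ positive zeros [DLMF, §13.9(i)]. If $\lambda>0$, then $k>2$, so $v'$ has $\lceil k/2\rceil-1\ge1$ positive zeros. They are simple. Also, $k=4$ exactly when $\lambda=2\sqrt{m/3}$, and $k$ increases with $\lambda$.

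Every hypersurface constructed below has a neck. By Section 2, it is non-convex and not isometric to a round cylinder.

**Proof of Theorem 1.1(1).** Let $l=0$ and $m=n-1$. We have $M\ge1$ for $\delta$ near $0$ by Lemma 4.1, and for $\delta$ just below $R$ by (5.1). Proposition 3.5 gives $\delta_0\in(0,R)$ with $M(\delta_0)=0$ and a vertical tangent, so $M=0$ near $\delta_0$.

Hence $\{M\ge1\}$ has a boundary point in each of $(0,\delta_0)$ and $(\delta_0,R)$. The corresponding solutions start upwards and have no bulge, so they do not close. By Lemmas 4.2 and 3.1 they are entire and convex. ∎

**Proof of Theorem 1.1(3).** Let $l=0$ and $m=n-1$. The hypothesis says that $\rho<\lambda$ and $k<4$.

By (5.1), $v'=kx\big(\sum_{i\ge1}a_ix^{2i}-1\big)$ with every $a_i>0$. So $v'$ has one positive zero, and $xv''/v'\to\infty$. Choose a point $x>\lambda+2/R$ at which $R^2(x-\lambda)v''>mv'>0$. For $\delta$ just above $R$, the hypotheses of Lemma 3.3 hold at this point. Hence $M(\delta)=0$.

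For $R<\delta<\rho$, the first arc ends at a neck by Lemma 3.2(2). By (4.2), this neck tends to $(\rho,0)$ as $\delta\to\rho$. Since $\rho<\lambda$, Lemma 4.1 gives $M(\delta)\ge1$ for $\delta$ just below $\rho$.

So $\{M\ge1\}$ has a boundary point in $(R,\rho)$. That solution has a neck and no later bulge, so it does not close. By Lemma 4.2 it is entire. ∎

**Proof of Theorem 1.1(4).** By (3), it suffices to treat $\lambda>2\sqrt{(n-2)/3}$. Take $l=0$ and $m=n-2$, so that $k>4$. By (5.1), $N\ge1$ for $\delta$ just below $R$.

We claim that $N=0$ for small $\delta$. If there were a neck in $x>0$, then $E>0$ up to it. By (2.4), the preceding bulge would lie at a definite distance from $x=0$. The passage after that bulge would lower $E$ by a fixed amount, by (2.5). This is impossible, because $E(0)=E_0(\delta)\to0$.

Lemma 4.3, with $x_0=0$ and $I=(0,R)$, now gives an embedded λ-sphere in $\mathbb R^n$ with a neck at $x=0$. Take its product with a line. ∎

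**Proof of Theorem 1.1(2).** For $m\le3$ and any $l$, put
$$\Phi(\beta)=\frac1{2\pi}\int_{\{x>0,\ |p|\le\beta\sqrt k\}}\Omega\,dx .$$
We have $p'\le2$ where $p\ge0$, and $k>\lambda^2/m$. Therefore
$$\Phi(1.9)-\Phi(1.8)\ge\frac{0.05\cdot0.3}{2\pi}\,k>\frac{\lambda^2}{1500}.$$

For $\delta\ne R$ close to $R$, the interval $I_\eta$ contains $\{x>0,\ |p|\le1.9\sqrt k\}$. By Lemma 4.4,
$$N(\delta)\ge\Phi(1.9)-C\eta\lambda^2 .$$
On the other hand, if $I_\eta\subset\{|p|\le1.8\sqrt k\}$, then
$$N(\delta)\le\Phi(1.8)+C\eta\lambda^2+C_\eta\lambda .$$
Also $|M-N|\le1$. Fix $\eta$ small and then $\Lambda$ large, both independently of $l$. For $\lambda\ge\Lambda$ there are at least $\lambda^2/2000$ integers $j\ge2$ such that:

- (a) $M,N\ge j$ for $\delta$ just above $R$;
- (b) $M,N\le j-2$ whenever $I_\eta\subset\{|p|\le1.8\sqrt k\}$.

Fix such a $j$.

*The case $n\le4$.* Take $l=0$ and $m=n-1$. By (a), and since $M(\rho)=0$, the set $\{M\ge j\}$ has a boundary point $\delta_j\in(R,\rho]$. By Lemma 4.2, $M(\delta_j)=j-1$.

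Since $\lambda<\sqrt{3k}<1.8\sqrt k$, property (b) shows that $u_{\delta_j}$ cannot close at any $x_*\le\lambda$. So it is entire, and it has $j$ necks in $x>0$.

*The case $n\ge5$.* Take $m=1$ and $l=n-3$, so that $k>\lambda^2$. Define $x_0<\sqrt l$ by $p(x_0)=-1.1\lambda$.

Every $u_\delta$ with $\delta\in[R,\rho]$ exists on $[0,x_0]$. Indeed, $E$ increases there, so $u\le\delta$. A first vertical tangent requires $p\ge-\lambda$ by (2.1), and so does closing, by Lemma 2.2.

We may assume $\lambda\ge2$, so that $\rho\le\sqrt l$. Along the round sphere $E$ then increases to $0$, and hence $E(x_0)<0$ for $\delta=\rho$. For $\delta=R$ we have $\mathcal E(x_0)=0$. So there is a first $\delta_1\in(R,\rho)$ with $\mathcal E(x_0)=\eta^2$. Moreover $E(x_0)>0$ for all $\delta\in(R,\delta_1]$.

For $u_{\delta_1}$, the interval $I_\eta$ starts at $x_0$. Suppose that it contains the point $b$ with $p(b)=1.5\lambda$. Then $\mathcal E(b)\le\mathcal E(x_0)$, and Lemma 4.4(2) gives $\int_{x_0}^bp\,dx\le C\eta\lambda^2$. But $p'$ is decreasing, and is at most $2$ where $p\ge0$. Substituting $t=p(x)$ gives
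$$\int_{x_0}^bp\,dx=\int_{-1.1\lambda}^{1.5\lambda}\frac{t\,dt}{p'}\ge\frac12\int_{1.1\lambda}^{1.5\lambda}t\,dt=0.26\lambda^2 .$$
This is a contradiction if $\eta$ was chosen small enough. Hence (b) applies, and $N(\delta_1)\le j-2$.

By (a) and Lemma 4.3, some $u_\delta$ with $\delta\in(R,\delta_1]$ closes and has exactly $j-1\ge1$ necks. It generates an embedded λ-sphere in $\mathbb R^{n-2}\times\mathbb R^2$. Take its product with a line. ∎

**Proof of Theorem 1.2.** Let $l=0$ and $m=n-1$, and suppose that $u$ is a non-constant entire solution. The equation is invariant under $x\mapsto-x$. By Lemma 2.1, $u$ is unbounded at both ends, so it has a neck. No rising arc of $u$ has type 1.

(1) After a reflection, a neck lies in $x\ge0$. This contradicts Proposition 3.4(1).

(2) If $u$ has no bulge, it has a single critical point, which we may place in $x\le0$. By the first assertion of Lemma 3.1, $\kappa>0$ at $x=0$. Proposition 3.4(2) then produces a bulge, a contradiction.

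(3) By (2) and a reflection, $u$ has a bulge at some $x_1\ge0$. Let $x_2$ be the next neck. At $x_2$ we have $H=\lambda+u(x_2)<\lambda+R=m/R$. So Lemma 3.3 gives
$$x_2<b:=\lambda+1/R .$$

On $[x_1,x_2]$, Lemma 3.2(1) gives $(x+uu')'=(1+Q)/c^2>0$. Hence $x+uu'\ge0$ there, and
$$u^2>R^2-b^2,\qquad \int_{x_1}^{x_2}(1+Q)\,dx\le x_2-x_1<b .$$
Assume $b<R$. Then, on this interval,
$$\frac m{u^2}-1\le K:=\frac{\lambda R+b^2}{R^2-b^2}.$$

The function $y=-S/x$ satisfies (3.4), is positive on $(x_1,x_2)$, and vanishes at $x_2$. Let $t_0$ be a point where it is largest on $[x_1,x_2]$. Then $t_0^2y'(t_0)=0$. Integrating (3.4) twice, as in the proof of Lyapunov's inequality, we obtain
$$y(t_0)\le K\,y(t_0)\,e^{b^2/2}\int_{t_0}^{x_2}(1+Q)\,t^2\Big(\frac1t-\frac1b\Big)dt\le K\,y(t_0)\,\frac{b^2}4e^{b^2/2}.$$
So no non-constant entire solution exists when
$$\lambda\ge1,\qquad b<R,\qquad \frac{\lambda R+b^2}{R^2-b^2}\cdot\frac{b^2}4\,e^{b^2/2}<1. \tag{5.2}$$

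If $\lambda=1$ and $n\ge12$, then $R>2.85$ and $b^2<1.83$. The product in (5.2) is then less than $0.75\cdot1.15<1$. By continuity, (5.2) holds on an interval $[1,\Lambda_n]$ with $\Lambda_n>1$.

Finally, let $n\to\infty$ with $1\le\lambda\le\frac12\sqrt{\log n}$. Then $R\sim\sqrt n$, and the product is $O(\lambda^3n^{1/8}/\sqrt n)$, which tends to $0$. This proves the last assertion. ∎
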